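\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Sp}{\mathbb S}
\newcommand{\PP}{\mathbb P}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\dL}{\delta\!L}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}

\begin{document}

\centerline{\large\bf Polymeric flows with merely bounded stress:}
\centerline{\large\bf uniqueness of weak solutions}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study viscous incompressible fluids carrying a microstructure that does not diffuse in space. In dimension two, we show that the Navier--Stokes--Smoluchowski (Doi) system has exactly one global weak solution for every initial velocity of finite energy and every distribution of rods with bounded concentration. The distribution may be discontinuous in space and a measure in the angle. The same holds in dimension three without inertia; with inertia we obtain weak--strong uniqueness. The uniqueness theorem also covers corotational FENE dumbbells, and bounded solutions of the Oldroyd-B, viscoelastic and non-resistive MHD systems. The velocity need not be Lipschitz. The proof compares two solutions through a Lagrangian change of variables that has only Sobolev regularity.
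\end{abstract}

\noindent{\it MSC:} 35Q35, 35A02, 76A05

\noindent{\it Key words:} Doi model, complex fluids, weak solutions, uniqueness, Lagrangian coordinates, discontinuous data.

\section*{Introduction}

Particles suspended in a viscous liquid are rotated or stretched by the flow, and act back on it through an extra stress $\tau$. The velocity $u$ and the pressure $Q$ obey
\begin{equation}\label{NS}
\begin{array}{lcl}
\theta(u_t+u\cdot\nabla u)-\Delta u+\nabla Q=\dv\tau&\mbox{in}&\Omega\times(0,T),\\
\dv u=0&\mbox{in}&\Omega\times(0,T),\\
u=0&\mbox{on}&\partial\Omega\times(0,T),\\
\theta u|_{t=0}=\theta u_0&\mbox{in}&\Omega.
\end{array}
\end{equation}
Here $n=2,3$, and $\Omega$ is a smooth bounded domain of $\R^n$, the torus $\T^n$, or $\R^n$. We take $\theta=1$, or $\theta=0$ when inertia is neglected. In the latter case we exclude $\Omega=\R^n$, and $u$ has zero mean on $\T^n$.

For rigid rods, the distribution $f(t,x,m)$ of the directions $m\in\Sp^{n-1}$ solves the Smoluchowski equation (see \cite{DE,C05})
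\begin{equation}\label{Smol}
f_t+u\cdot\nabla_xf+\dv_m\bigl(a[Du,f]\,f\bigr)=\kappa\Delta_mf,\qquad\kappa\ge0,
\end{equation}
where
\begin{equation}\label{stress}
\begin{aligned}
a[L,f](m)&=Lm-(m\cdot Lm)m-\nabla_m\int\gamma_0(m,m')f(dm'),\\
\tau=\tau[f]&=\int\gamma_1(m)f(dm)+\iint\gamma_2(m,m')f(dm)f(dm').
\end{aligned}
\end{equation}
The kernels $\gamma_j$ are smooth and otherwise arbitrary. The dilute Doi model has $\gamma_0=\gamma_2=0$ and $\gamma_1=n\,m\otimes m-\Id$. The concentration $\int f(t,x,dm)$ is transported by the flow. Hence the stress stays bounded, but nothing smooths it in $x$.

Two theories exist for this system. Lions and Masmoudi \cite{LM07} constructed global weak solutions for the Doi model and for corotational FENE dumbbells. For data with some regularity in $x$, global unique solutions are known when $\theta=0$ (Otto and Tzavaras \cite{OT}, Constantin \cite{C05}) and when $n=2$ (Constantin and Masmoudi \cite{CM}, Constantin and Seregin \cite{CS}; see \cite{LZZ,M08} for dumbbells). The uniqueness theorems closest to ours are those of Constantin \cite{C15} and of Constantin and La \cite{CL}. They use Lagrangian variables and treat a wide class of models, but need a H\"older continuous stress and a $C^{1,\alpha}$ velocity. As far as we know, uniqueness of the weak solutions has remained open, even for $n=2$ or $\theta=0$. The same question arises for the viscoelastic flows with discontinuous data of Hu and Lin \cite{HL}.

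We answer it here. Our results are of two kinds:
\begin{itemize}
\item Uniqueness and H\"older stability for weak solutions whose microscopic state is only \emph{bounded}. If $n=2$ or $\theta=0$, the velocity just has finite energy.
\item Global existence in the same class for rods, if $n=2$ or $\theta=0$. No entropy condition is required, and $\kappa$ may vanish.
\end{itemize}

Our starting point is the method of Danchin and Mucha \cite{DM} for fluids with piecewise constant density. In Lagrangian coordinates the rough transported quantity is never differentiated in space. It can be differentiated in time, and the resulting loss of the constraint $\dv u=0$ is repaired by solving a divergence equation. That method requires $Du\in L_1(0,T;L_\infty)$, so that the change of coordinates is uniformly close to the identity in $W^1_\infty$. In our problem $Du$ is essentially a singular integral of $\tau$, and no such bound is available.

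We therefore compare two flows through the map $\Phi=X_2\circ X_1^{-1}$, as Hoff \cite{H06} did for compressible fluids. As unknowns we take $D\Phi-\Id$, $(D\Phi)^{-1}-\Id$ and $Du_2\circ\Phi-Du_1$. The main observation is that all errors are \emph{linear} in these unknowns, however large they are. Their worst coefficients are the velocity gradients and the pressure of the given solutions. Those are exponentially integrable, and an argument in the spirit of Yudovich \cite{Y} closes the estimate. For the related problem of compressible flows with bounded density we refer to \cite{DFP,PV}. There the transported variable responds to $\dv u$ only, whereas here it responds to the whole gradient.

Section \ref{s:main} contains the statements. In Section \ref{s:lin} we extract the regularity of weak solutions from estimates for the Stokes system, and in Section \ref{s:lag} we set up the Lagrangian coordinates. Stability, uniqueness and existence are proved in the next three sections. Two technical lemmas are proved in the Appendix.

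\section{Main results}\label{s:main}

We write $(Du)_{jk}=\partial_ku^j$, $(\dv\tau)^j=\partial_k\tau_{jk}$, and $\|\cdot\|_p$ for the norm of $L_p(\Omega)$. The space $V$ consists of the divergence-free fields of $W^1_2(\Omega)$ with zero trace. A velocity has \emph{finite energy} if it lies in $L_\infty(0,T;L_2)\cap L_2(0,T;V)$. We set
$$
s=\frac8{4-n},\qquad\mbox{so that}\qquad\frac1s+\frac n8=\frac12 .
$$
If $n=2$, every velocity of finite energy belongs to $L_s(0,T;L_4)$.

We couple \eqref{NS} with one of three models for the microscopic state. For each of them we specify the class of solutions and a norm on states.

\smallskip\noindent{\bf (R) Rods.} The equations are \eqref{Smol}--\eqref{stress}. We require that $f(t,x,\cdot)$ be a nonnegative measure, weakly measurable in $(t,x)$, with uniformly bounded mass. States are measured in $W^{-4}_2(\Sp^{n-1})$.

\smallskip\noindent{\bf (F) Corotational FENE dumbbells.} Let $M(q)=(1-|q|^2)^\beta$ on the unit ball, with $\beta>1$, and let $W$ be the skew part of $Du$. The distribution of the dumbbells is $M\psi$, where
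$$
\psi_t+u\cdot\nabla_x\psi+Wq\cdot\nabla_q\psi=\frac1M\dv_q(M\nabla_q\psi),\qquad
\tau=2\beta\int\frac{q\otimes q}{1-|q|^2}\,\psi M\,dq .
$$
States are measured in $L_{2,M}=L_2(M\,dq)$. We require $\psi\in L_\infty(\Omega\times(0,T);L_{2,M})$ and $\nabla_q\psi\in L_2(\Omega\times(0,T);L_{2,M})$. The no-flux condition is imposed through the variational formulation, with test functions smooth on the closed ball.

\smallskip\noindent{\bf (D) Differential models.} The state is a bounded function $\Gamma$ with values in a Euclidean space, and
$$
\Gamma_t+u\cdot\nabla\Gamma=N_0(\Gamma)+N_1(\Gamma)Du,\qquad\tau=\Sigma(\Gamma),
$$
with $N_0,N_1,\Sigma$ smooth. This includes the Oldroyd-B, Johnson--Segalman and Giesekus models. It also includes Hookean viscoelasticity and non-resistive MHD, for which the right-hand side is $Du\,\Gamma$ and $\tau=\Gamma\Gamma^T$.

\smallskip
A \emph{weak solution} is a finite energy velocity together with a state in the above class, satisfying the equations and the initial conditions in the sense of distributions. We use representatives that are weakly continuous in time. If $\Omega=\R^n$, we also ask that the distance from the state to a fixed equilibrium of the fluid at rest belong to $L_\infty(0,T;L_2)$, and we subtract the corresponding constant from $\tau$. In a bounded domain, Hardy's inequality for $u$ shows that the transport equations may be tested with functions that do not vanish on $\partial\Omega$.

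Our main result is the following.

\begin{theo}\label{th:uniq}
Consider two weak solutions of one of the models {\rm(R)}, {\rm(F)}, {\rm(D)} on $[0,T]$, with the same initial data. They coincide in each of the following cases:
\begin{itemize}
\item $n=2$;
\item $n=3$ and $\theta=0$;
\item $n=3$, $\theta=1$, the first velocity is in $L_8(0,T;L_4)$, and the second solution satisfies, for all $t\in[0,T]$,
\begin{equation}\label{energy}
\frac12\|u(t)\|_2^2+\int_0^t\|Du\|_2^2\,dt'\le\frac12\|u_0\|_2^2-\int_0^t\!\!\int_\Omega\tau:Du\,dx\,dt'.
\end{equation}
\end{itemize}
\end{theo}

For rods, solutions exist in exactly this class.

\begin{theo}\label{th:exist}
Let $\Omega$ be a smooth bounded domain or $\T^n$, and assume that $n=2$ or $\theta=0$. Let $u_0$ belong to the closure of $V$ in $L_2$. Let $f_0(x,\cdot)$ be a measurable family of nonnegative measures with uniformly bounded mass. Then \eqref{NS}--\eqref{stress} has one and only one global weak solution.
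\end{theo}

For instance, one may take $f_0=\chi_{A_0}(x)\,\delta_{m_0(x)}$, where $A_0$ is any measurable set and $m_0$ any measurable field of directions. This describes a cloud of aligned rods in a clear fluid. Its evolution is determined for all time, although neither the boundary of the cloud nor the directions have any regularity.

Theorem \ref{th:uniq} is deduced from a stability estimate. Below, $X_i$ is the DiPerna--Lions flow of $u_i$ (see Section \ref{s:lag}).

\begin{theo}\label{th:stab}
Consider two weak solutions of one of the three models, with $u_1,u_2\in L_s(0,T;L_4)$ if $\theta=1$. Let $r_0(x)$ be the distance between their initial states at $x$, and suppose that
$$
d:=\theta\|u_1(0)-u_2(0)\|_2+\|r_0\|_2+\|r_0\|_4\le1 .
$$
There are $c_0,C>0$, depending only on $\Omega$, the model and the bounds on the states, such that $Ct<1$ and
$$
\theta\|(u_1\circ X_1-u_2\circ X_2)(t)\|_2+\|(\tau_1\circ X_1-\tau_2\circ X_2)(t)\|_2\le C\,d^{\,1-Ct}
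$$
as long as $t^{1/8}+\theta\|u_i\|_{L_s(0,t;L_4)}\le c_0$ for $i=1,2$.
\end{theo}

\begin{rem}
In {\rm(R)} and {\rm(F)} the bound on the state is propagated by the equations. In {\rm(D)} it is in general an assumption on the solutions, and we do not prove that it persists. We do not treat non-corotational FENE dumbbells, nor the variant of the Doi model in which $\tau$ also contains a term proportional to $Du$.
\end{rem}

\section{Some estimates for the Stokes system}\label{s:lin}

Let $\PP$ be the Leray projector and $\cA$ the Stokes operator. We use two classical facts (see \cite{Gi,GS}). First, for $0<t\le1$ and $1<r\le p<\infty$,
\begin{equation}\label{semi}
\|e^{-t\cA}\PP\phi\|_p+t^{\frac12}\|De^{-t\cA}\PP\phi\|_p+t^{\frac12}\|e^{-t\cA}\PP\dv\phi\|_p\le Ct^{-\frac n2(\frac1r-\frac1p)}\|\phi\|_r,
\end{equation}
and $p=\infty$ is allowed in the first two terms. Second, let $z$ be the divergence-free solution of $z_t-\Delta z+\nabla P=\phi$ with zero initial and boundary data, on an interval of length at most one. Then, for $1<a,p<\infty$,
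\begin{equation}\label{maxreg}
\begin{aligned}
\|z_t,D^2z,\nabla P\|_{L_a(L_p)}&\le C\|\phi\|_{L_a(L_p)},\\
\|Dz\|_{L_a(L_p)}&\le C\|\phi'\|_{L_a(L_p)}\quad\mbox{if }\phi=\dv\phi'.
\end{aligned}
\end{equation}

The next lemma is taken from the Appendix of \cite{DM} when $\Omega$ is bounded. On $\R^n$ and $\T^n$ it holds with $\cB=\Id-\PP$.

\begin{lem}\label{l:div}
There is a linear operator $\cB$, bounded on $L_p(\Omega;\R^n)$ for all $1<p<\infty$, with the following property. Suppose that $R,k\in L_p$ and that $\int R\cdot\nabla\phi=-\int k\phi$ for all $\phi\in C_c^\infty(\overline\Omega)$. Then $\cB R\in W^1_p$ has zero trace, $\dv\cB R=k$ and $\|D\cB R\|_p\le C\|k\|_p$. If $k=0$, then $\cB R=0$.
\end{lem}

The roughest part of the velocity will be the solution $b$ of
\begin{equation}\label{stat}
\iota b-\Delta b+\nabla\pi=\dv\tau,\qquad\dv b=0,\qquad b|_{\partial\Omega}=0.
\end{equation}
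Here $\iota=1$ on $\R^n$. Otherwise $\iota=0$ and $\pi$ has zero mean, as does $b$ on $\T^n$. The following estimate is standard; a proof is given in the Appendix.

\begin{lem}\label{l:stat}
For $2\le p<\infty$ we have $\|b\|_{W^1_p}+\|\pi\|_p\le Cp\,(\|\tau\|_2+\|\tau\|_\infty)$, with $C$ independent of $p$.
\end{lem}

Let $T\le1$. We call a pair $(u,\tau)$ \emph{admissible} if $u$ is a finite energy weak solution of \eqref{NS} and $\|\tau(t)\|_2+\|\tau(t)\|_\infty\le K$. When $\theta=1$ we require in addition that $u\in L_s(0,T;L_4)$ and
\begin{equation}\label{adm}
\tau_t+u\cdot\nabla\tau=S,\qquad|S|\le K|Du|+g,\qquad\|g(t)\|_2+\|g(t)\|_n\le K/t .
\end{equation}
In that case $u\otimes u\in L_2(0,T;L_2)$, so $u\in C([0,T];L_2)$ and \eqref{energy} is an equality. From now on, constants may depend on $K$. We put
$$
\omega(t)=t^{1/8}+\theta\|u\|_{L_s(0,t;L_4)},\qquad h=|Db|+|\pi|,\qquad\sigma=Du+\tau-\pi\Id,
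$$
where $(b,\pi)(t)$ solves \eqref{stat} with datum $\tau(t)$.

We shall see that $u-b$ is much smoother than $u$. Such splittings originate in the theory of compressible flows; see \cite{H95,DFP}.

\begin{prop}\label{p:reg}
Let $(u,\tau)$ be admissible, with $\omega(T)$ small enough. Then, for $0<t\le T$, $\lambda\ge1$ and $4\le p<\infty$,
\begin{gather}
|Du|\le C\frac{\omega(t)}t+h,\qquad\|h\chi_{\{h>\lambda\}}\|_2+\|h\chi_{\{h>\lambda\}}\|_4\le Ce^{-c\lambda},\label{split}\\
\int_0^t\|Du\|_p\,dt'\le Cp\,\omega(t)\,t^{\frac n{2p}},\label{intp}
\end{gather}
with $C,c>0$ independent of $t,\lambda,p$. Moreover $u\in L_\infty(t_0,T;W^1_p)$ for all $t_0>0$ and $2\le p<\infty$.

If $\theta=0$, then $\dv\sigma=0$. If $\theta=1$, the acceleration $\dot u=u_t+u\cdot\nabla u$ satisfies
\begin{equation}\label{acc}
\dot u+\nabla P=\dv\sigma,\qquad\sup_t\,t^{1/2}\|u(t)\|_\infty+\|t\dot u,\,t\nabla P\|_{L_s(0,T;L_4)}\le C,
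\end{equation}
and $u_t,\dot u,\nabla P\in L_2(t_0,T;L_2)$ for all $t_0>0$.
\end{prop}

\begin{proof}
Lemma \ref{l:stat} gives $\|h\chi_{\{h>\lambda\}}\|_r^r\le\lambda^r(Cp/\lambda)^p$ for $p\ge r\ge2$. For large $\lambda$ we choose $p=\lambda/(eC)$, which proves the second part of \eqref{split}. If $\theta=0$, then $u=b$ and the other claims are immediate. So let $\theta=1$.

Fix $t$, and set $J_j=(2^{-j}t,t)$ and $\varepsilon=t^{1/8}+\|u\|_{L_s(J_4;L_4)}$. We say that $\phi$ has \emph{order $k$ on $J_j$ up to $N$} if
$$
\|\phi\|_{L_a(J_j;L_p)}\le C\varepsilon\,t^{\frac1a+\frac n{2p}-\frac k2}\qquad\mbox{for }s\le a\le N,\quad4\le p\le N .
$$
Orders add in a product, at the cost of halving $N$. Division by $t$ adds $2$ to the order, and order $k$ implies order $k+1$. Since $\varepsilon\ge t^{1/8}$, a function bounded in $L_\infty(L_2\cap L_\infty)$ has order $1$. Let $\zeta_j$ be a cut-off in time, equal to $1$ on $J_j$ and to $0$ near the left end of $J_{j+1}$, with $|\zeta_j'|\le C/t$.

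\smallskip\noindent{\it Step 1: $u$ has order $1$ on $J_3$ up to $32$.} On $J_4$, Duhamel's formula reads $\zeta_3u+\mathcal N(\zeta_3u)=\phi_0$, where
$$
\mathcal N\phi(t')=\int_{t/16}^{t'}e^{-(t'-t'')\cA}\,\PP\dv(\phi\otimes u)\,dt''
$$
and $\phi_0$ is the Duhamel integral of $\zeta_3'u+\dv(\zeta_3\tau)$. By \eqref{semi} and H\"older's inequality, $\|\phi_0(t')\|_p\le C\varepsilon t^{n/(2p)-1/2}$. So $\phi_0$ has order $1$.

The $L_p$ norm of the integrand of $\mathcal N\phi$ is at most $C(t'-t'')^{-1+1/s}\|u\|_4\|\phi\|_p$. By the Hardy--Littlewood--Sobolev inequality, $\mathcal N$ has norm at most $C\varepsilon\le1/2$ on each of our spaces $L_a(J_4;L_p)$. The Neumann series for $(\Id+\mathcal N)^{-1}\phi_0$ converges in all of them. Its sum is $\zeta_3u$, because $\zeta_3u\in L_s(J_4;L_4)$.

\smallskip\noindent{\it Step 2: $Du$ has order $2$ on $J_2$ up to $16$.} The field $\zeta_2u$ solves the Stokes system with source $\zeta_2'u+\dv\zeta_2(\tau-u\otimes u)$. Apply \eqref{semi} to the first term and \eqref{maxreg} to the second.

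\smallskip\noindent{\it Step 3: the field $z=u-b$.} Given $\phi\in C_c^\infty(\Omega;\R^n)$, let $\tilde\phi$ solve \eqref{stat} with right-hand side $\phi$ (minus its mean on $\T^n$). Then $\|\tilde\phi\|_{W^2_{p'}}\le C\|\phi\|_{p'}$ by \cite{Ga}, and $\int b\cdot\phi=-\int\tau:D\tilde\phi$. From \eqref{adm},
$$
\frac d{dt}\int b\cdot\phi=-\int\tau:(u\cdot\nabla)D\tilde\phi-\int S:D\tilde\phi .
$$
For $2\le p\le8$, the space $W^1_{p'}$ embeds in $L_2$ or in $L_{n'}$. Hence, on $J_2$,
$$
\|b_t\|_p\le C\bigl(\|u\|_{W^1_p}+1/t\bigr).
$$
Now
\begin{equation}\label{zeq}
z_t-\Delta z+\nabla P=-u\cdot\nabla u-b_t+\iota b .
\end{equation}
The right-hand side and $\zeta_1'z$ have order $3$ on $J_2$ up to $8$. By \eqref{maxreg} applied to $\zeta_1z$, the fields $z_t$, $\nabla P$ and $\dot u$ have order $3$ on $J_1$. In particular
$$
t\,\|\dot u,\nabla P\|_{L_s(J_1;L_4)}\le C\varepsilon .
$$
We raise this to the power $s$ and sum over $t=2^{-j}T$ to get the integral bound in \eqref{acc}. The equation in \eqref{acc} follows from \eqref{zeq} and \eqref{stat}.

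Next we use Duhamel's formula for $\zeta_1z$, with the source in $L_8(L_8)$ or in $L_s(L_4)$. By \eqref{semi},
$$
\|z(t)\|_\infty\le C\varepsilon t^{-1/2},\qquad\|Dz(t)\|_p\le C\varepsilon t^{\frac n{2p}-1}\quad\mbox{for }p=4,\infty .
$$
By interpolation the last bound holds uniformly for $4\le p\le\infty$. Together with Lemma \ref{l:stat}, this gives \eqref{split}, \eqref{intp} and the bound on $\|u\|_\infty$. Finally, the right-hand side of \eqref{zeq} is in $L_2(t_0,T;L_2)$ for every $t_0>0$. The remaining claims follow from \eqref{maxreg} with $a=p=2$.
\end{proof}

\section{The Lagrangian coordinates}\label{s:lag}

We extend velocities by zero outside a bounded domain. By DiPerna and Lions \cite{DL}, every $u\in L_2(0,T;V)$ has a unique measure-preserving flow
$$
X(t,y)=y+\int_0^tu(t',X(t',y))\,dt',
$$
which is defined and invertible almost everywhere. We need two more facts from \cite{DL}.
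\begin{itemize}
\item Let $\phi$ be bounded and $S\in L_1(0,T;L_2+L_\infty)$. Then $\phi_t+u\cdot\nabla\phi=S$ with initial value $\phi_0$ if and only if, almost everywhere,
\begin{equation}\label{char}
\phi(t,X(t,y))=\phi_0(y)+\int_0^tS(t',X(t',y))\,dt'.
\end{equation}
\item If $u_k,u\in L_2(0,T;V)$ and $u_k\to u$ in $L_2(0,T;L_2)$, then the flows converge locally in measure.
\end{itemize}
We also use the chain rule $D(\phi\circ\Theta)=(D\phi\circ\Theta)D\Theta$. It holds for a continuous measure-preserving map $\Theta\in W^1_{p,loc}$ and $\phi\in W^1_{r,loc}$ when $1/p+1/r\le1$, as one sees by mollifying $\phi$.

Flows of fields with exponentially integrable gradient are known to have Sobolev regularity for a short time; see \cite{ANS}. The version we need follows from the maximal function argument of \cite{CD}. Let $\cM$ be the maximal operator, and set
$$
\Lambda(t,y)=\int_0^t(\cM Du)(t',X(t',y))\,dt'.
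$$

\begin{prop}\label{p:flow}
Let $k\ge1$. Let $(u,\tau)$ be admissible, with $\omega(T)$ small enough in terms of $k$. Then $e^{k\Lambda}-1\in L_\infty(0,T;L_2\cap L_{16})$ and
\begin{equation}\label{expL}
\|e^{k\Lambda(t)}-1\|_4\le C,\qquad\|e^{k\Lambda(t)}-1\|_2=o(t^{1/2})\quad\mbox{as }t\to0 .
\end{equation}
The maps $X(t)$ and $X(t)^{-1}$ belong to $W^1_{16,loc}$, and $F=DX$ solves $F_t=(Du\circ X)F$, $F(0)=\Id$, for almost every $y$.
\end{prop}

\begin{proof}
The operator $\cM$ is bounded on $L_p$ uniformly for $p\ge2$. Therefore $\|\Lambda(t)\|_2\le Ct^{1/2}\|Du\|_{L_2(0,t;L_2)}$, and \eqref{intp} gives $\|\Lambda(t)\|_p\le Cp\,\omega(t)t^{n/(2p)}$ for $p\ge4$. For $r=2,4,16$ we obtain
$$
\|e^{k\Lambda}-1\|_r\le k\|\Lambda\|_r+t^{\frac n{2r}}\sum_{j\ge2}\frac{(Ckrj\,\omega(t))^j}{j!}.
$$
The sum is $O(\omega(t)^2)$ when $\omega(T)$ is small. This proves the claims on $\Lambda$.

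Next, $|u(x)-u(x')|\le C|x-x'|(\cM Du(x)+\cM Du(x'))$. By Gronwall's lemma, for $y,y'$ outside a null set,
$$
\Bigl(\frac{|X(t,y)-X(t,y')|}{|y-y'|}\Bigr)^{\pm1}\le e^{C\Lambda(t,y)+C\Lambda(t,y')}\le e^{2C\Lambda(t,y)}+e^{2C\Lambda(t,y')}.
$$
We may assume that $k\ge2C$. The pointwise characterization of Sobolev spaces \cite{Ha} then gives the regularity of $X$ and $X^{-1}$. The equation for $F$ follows from the chain rule.
\end{proof}

Now take two admissible pairs, with flows $X_1,X_2$, and define
$$
\Phi=X_2\circ X_1^{-1},\qquad G=D\Phi,\qquad A=G^{-1},
$$
$$
L_1=Du_1,\qquad L_2=Du_2\circ\Phi,\qquad\dL=L_2-L_1 .
$$
(The matrices $L_1,L_2$ will not be confused with Lebesgue spaces.) The maps $\Phi^{\pm1}$ preserve the measure, belong to $W^1_{8,loc}$, and equal the identity outside $\Omega$.

We identify functions of $(t,y)$ with functions of $(t,x)$ through $x=X_1(t,y)$. This preserves all Lebesgue norms. Space derivatives are taken in $x$, and $D_t$ denotes the time derivative at fixed $y$. With this convention $G=F_2F_1^{-1}$, so that
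\begin{equation}\label{GA}
\begin{aligned}
D_tG&=\dL+L_2(G-\Id)-(G-\Id)L_1,\\
D_tA&=-\dL+L_1(A-\Id)-(A-\Id)L_2 .
\end{aligned}
\end{equation}
These exact identities replace the Neumann series for $A$ that is used in \cite{DM}.

\section{Proof of Theorem \ref{th:stab} -- stability}\label{s:stab}

We shorten $[0,T]$ so that $\omega:=\max(\omega_1(T),\omega_2(T))\le c_0$. The constant $c_0$ will be decreased finitely many times.

\subsection{The microscopic state along trajectories}

For rods we need the following lemma, proved in the Appendix. We write $|\cdot|_*$ for the norm of $W^{-4}_2(\Sp^{n-1})$.

\begin{lem}\label{l:sphere}
Let $L(t)$ be an integrable matrix function and $f_0$ a nonnegative measure on $\Sp^{n-1}$ of mass at most $K$. The equation $f_t+\dv_m(a[L,f]f)=\kappa\Delta_mf$ has a unique solution with $f(0)=f_0$ among bounded families of nonnegative measures. Its mass is constant and $|f_t|_*\le C(1+|L|)$. For two such solutions,
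\begin{equation}\label{fibre}
\frac d{dt}|f_1-f_2|_*\le C\bigl((1+|L_1|)\,|f_1-f_2|_*+|L_1-L_2|\bigr).
\end{equation}
\end{lem}

For a large constant $K$, define $\mu$ and $r$ along trajectories by
\begin{equation}\label{mu}
\begin{aligned}
D_t\mu&=K(1+|L_1|+|L_2|)\,\mu+|\dL|,&\qquad\mu(0)&=0,\\
D_tr&=K(1+|L_1|+|L_2|)\,r,&r(0)&=r_0 .
\end{aligned}
\end{equation}
The next lemma contains all that we shall use about the three models.

\begin{lem}\label{l:models}
The pairs $(u_i,\tau_i)$ are admissible, and $|\tau_2\circ\Phi-\tau_1|\le C(\mu+r)$. If $u_1=u_2$ and $r_0=0$, the two states coincide.
\end{lem}

\begin{proof}
In cases (R) and (F), we test the microscopic equation with a countable dense family of smooth functions of $m$ or $q$, and apply \eqref{char} to each moment. In case (D) we apply \eqref{char} directly. We find that, for almost every $y$, the state at $X_i(t,y)$ solves the microscopic equation without the term $u\cdot\nabla_x$, and with $L_i(t,y)$ in place of $Du$.

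\smallskip\noindent{\it Models {\rm(R)} and {\rm(D)}.} The distance between the states satisfies \eqref{fibre}. For (R) this is Lemma \ref{l:sphere}, and for (D) it follows from the boundedness of $\Gamma_1,\Gamma_2$. By Gronwall's lemma this distance is at most $C(\mu+r)$. The stress is a Lipschitz function of the state, which gives the required bound.

The equation also shows that $|\partial_t(\tau_i\circ X_i)|\le C(|L_i|+g_i)$. Here $g_i=1$ if $\Omega\neq\R^n$, and $g_i$ is the distance from the state to the equilibrium if $\Omega=\R^n$. This proves \eqref{adm}.

\smallskip\noindent{\it Model {\rm(F)}.} Let $\mathcal L=M^{-1}\dv_q(M\nabla_q\,\cdot)$. It is self-adjoint and nonpositive on $L_{2,M}$, and it commutes with rotations. Let $W_i$ be the skew part of $L_i$, and let $O_i$ solve $\partial_tO_i=W_iO_i$, $O_i(0)=\Id$. The operator $W_iq\cdot\nabla_q$ is skew in $L_{2,M}$. So the linear equation along a trajectory has only one variational solution, namely
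$$
\psi_i(t,X_i(t,y),q)=\bigl(e^{t\mathcal L}\psi_i(0,y,\cdot)\bigr)(O_i^Tq).
$$
Therefore $\tau_i\circ X_i=O_i\tau_i^\flat O_i^T$, where $\tau_i^\flat$ is the stress of $e^{t\mathcal L}\psi_i(0,y,\cdot)$.

Since $\beta>1$, the stress is a bounded linear map on $L_{2,M}$. Thus $|\tau_i^\flat|\le C$ and $|\tau_1^\flat-\tau_2^\flat|\le Cr_0$. By the spectral theorem, $t|\partial_t\tau_i^\flat|\le C\|\psi_i(0,y,\cdot)-\psi_*\|_{L_{2,M}}$ for any constant $\psi_*$. Finally $|O_1-O_2|\le C\mu$. All the claims follow.
\end{proof}

We measure the difference between the two solutions by
$$
Z=|G-\Id|+|A-\Id|+\mu,\qquad\ell=1+|L_1|+|L_2|+|\pi_2\circ\Phi|,
$$
$$
\cE=\|Z\|_2,\qquad\cD=\|\dL\|_2,\qquad\cH=\|\ell Z\|_2 .
$$
From \eqref{GA} and \eqref{mu} we get $|D_tZ|\le C(|\dL|+\ell Z)$, and hence
\begin{equation}\label{E}
\frac d{dt}\cE^2\le C\cE(\cD+\cH).
\end{equation}
The same equations give $Z\le C(e^{k(\Lambda_1+\Lambda_2)}-1)$ and $r\le Cr_0e^{k(\Lambda_1+\Lambda_2)}$ for some fixed $k$. By Proposition \ref{p:flow}, $Z\in L_\infty(0,T;L_2\cap L_{16})$ and
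\begin{equation}\label{apriori}
\|Z\|_4\le C,\qquad\|r\|_2\le Cd,\qquad\cE(t)=o(t^{1/2})\quad\mbox{as }t\to0 .
\end{equation}
Combining \eqref{split} with the bound on $\|Z\|_4$, we obtain for every $\lambda\ge1$
\begin{equation}\label{H}
\cH\le C\Bigl(\frac\omega t+\lambda\Bigr)\cE+Ce^{-c\lambda}.
\end{equation}

\subsection{Restoring the divergence constraint}

Let $v=u_2\circ\Phi-u_1$. For $t>0$ this field belongs to $W^1_2\cap W^1_8$ and has zero trace. Moreover
\begin{equation}\label{Dv}
Dv=\dL+L_2(G-\Id),\qquad\dv v=\operatorname{tr}\bigl(L_2(G-\Id)\bigr).
\end{equation}
Set $R=(\Id-A)(u_2\circ\Phi)$. For $\phi\in C_c^\infty(\overline\Omega)$, a change of variables gives
$$
\int A(u_2\circ\Phi)\cdot\nabla\phi=\int u_2\cdot\nabla(\phi\circ\Phi^{-1})=0 .
$$
Therefore
\begin{equation}\label{divR}
\int R\cdot\nabla\phi=-\int\phi\,\dv v,
\end{equation}
and this extends to $\phi\in W^1_2(\Omega)$. As in \cite{DM}, we have two expressions for $\dv v$. Formula \eqref{Dv} controls space derivatives of the corrector, and \eqref{divR} controls its time derivative.

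We put $\xi=\cB R$ and $w=v-\xi$. By Lemma \ref{l:div}, $w\in V\cap W^1_8$ and
\begin{equation}\label{Dw}
\|D\xi\|_2+\|Dw-\dL\|_2\le C\cH .
\end{equation}

Suppose now that $\theta=1$. By \eqref{acc},
\begin{equation}\label{xi}
\|\xi\|_2\le C\|R\|_2\le Ct^{-1/2}\cE .
\end{equation}
We differentiate $\int R\cdot\nabla\phi$ in the variable $y$, and use \eqref{divR} with the test function $u_1\cdot\nabla\phi$. This gives
$$
\frac d{dt}\int R\cdot\nabla\phi=\int\bigl(D_tR\cdot\nabla\phi+R\cdot(u_1\cdot\nabla)\nabla\phi\bigr)=\int R'\cdot\nabla\phi,
$$
where $R'=D_tR-L_1R-u_1\dv v$. By the last assertion of Lemma \ref{l:div}, $\xi_t=\cB R'$. Since $D_t(u_2\circ\Phi)=\dot u_2\circ\Phi$, we deduce from \eqref{GA} that
$$
|R'|\le C(|u_1|+|u_2\circ\Phi|)(|\dL|+\ell Z)+CZ\,|\dot u_2\circ\Phi| .
$$
In particular $D_t\xi=\xi_t+u_1\cdot\nabla\xi$ and $D_tw$ belong to $L_2(t_0,T;L_2)$ for $t_0>0$. Let
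$$
\alpha(t)=\|u_1\|_4+\|u_2\|_4+t\|\dot u_2\|_4+t\|\nabla P_2\|_4 .
$$
Then $\int_0^T\alpha^s\,dt\le C$ by \eqref{acc}. As $\cB$ is bounded on $L_{4/3}$,
\begin{equation}\label{xit}
\|D_t\xi\|_{4/3}\le C\alpha\,(\cD+\cH+\cE/t).
\end{equation}

\subsection{The energy estimate}

Let $\theta=1$. We test the equation in \eqref{acc} for $u_1$ with $w$, and the one for $u_2$ with $w\circ\Phi^{-1}$. The latter field has zero trace, and its gradient $(Dw\,A)\circ\Phi^{-1}$ is square integrable. After changing variables and subtracting, we find
$$
\int D_tv\cdot w=-\int\bigl((\sigma_2\circ\Phi)A^T-\sigma_1\bigr):Dw-\int(\nabla P_2\circ\Phi)\cdot w .
$$
Two cancellations occur because $w\in V$. The term $(\pi_2\circ\Phi-\pi_1)\Id:Dw$ vanishes. Also $w$ is orthogonal to the square integrable gradient $\nabla(P_2\circ\Phi)=G^T(\nabla P_2\circ\Phi)$. What remains is
\begin{multline}\label{identity}
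\int D_tv\cdot w=-\int\Bigl(\dL+(\tau_2\circ\Phi-\tau_1)+(\sigma_2\circ\Phi)(A-\Id)^T\Bigr):Dw\\
+\int(\nabla P_2\circ\Phi)\cdot(G-\Id)w .
\end{multline}
No difference of pressures appears here, and no derivative of $\tau_i$, $\pi_i$ or $A$.

We have $|\sigma_2\circ\Phi|\le C\ell$. By Lemma \ref{l:models}, \eqref{apriori} and \eqref{Dw}, the first term on the right of \eqref{identity} is at most
\begin{equation}\label{coer}
-\tfrac12\cD^2+C\cH^2+Cd^2 .
\end{equation}
The second is at most $\alpha\,t^{-1}\cE\|w\|_4$. With \eqref{xit}, this yields
$$
\frac d{dt}\|w\|_2^2+\cD^2\le C\cH^2+Cd^2+C\alpha\,(\cD+\cH+\cE/t)\|w\|_4 .
$$
By \eqref{Dw} and interpolation, $\|w\|_4\le C\|w\|_2^{1-n/4}(\|w\|_2+\cD+\cH)^{n/4}$. Young's inequality then gives, for $0<\eta\le1/2$,
\begin{equation}\label{w}
\frac d{dt}\|w\|_2^2+\frac12\cD^2\le C\cH^2+Cd^2+\eta^2\frac{\cE^2}{t^2}+C_\eta(1+\alpha^s)\|w\|_2^2 .
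\end{equation}
On the other hand, \eqref{E} implies
\begin{equation}\label{E2}
\eta\frac d{dt}\Bigl[\Bigl(\lambda+\frac1t\Bigr)\cE^2\Bigr]\le-\eta\frac{\cE^2}{t^2}+\frac12(\cD^2+\cH^2)+C\eta^2\Bigl(\lambda^2+\frac1{t^2}\Bigr)\cE^2 .
\end{equation}
In these two inequalities $C$ does not depend on $\eta$ or $\lambda$. Set
$$
Y=\|w\|_2^2+\eta\Bigl(\lambda+\frac1t\Bigr)\cE^2 .
$$
We add \eqref{w} and \eqref{E2} and insert \eqref{H}. The coefficient of $\cE^2/t^2$ is at most $-\eta+C(\eta^2+\omega^2)$. It is negative if we fix $\eta$ small and then take $c_0\le\eta$. Hence
$$
Y'\le C(\lambda+\alpha^s)Y+C(d^2+e^{-2c\lambda})\qquad\mbox{on }(0,T).
$$

As $t\to0$, we have $u_i(t)\circ X_i(t)\to u_i(0)$ in $L_2$. By \eqref{apriori} and \eqref{xi}, it follows that $Y(t)\to\|u_1(0)-u_2(0)\|_2^2\le d^2$. Gronwall's lemma and \eqref{xi} now give
\begin{equation}\label{final}
\theta\|v(t)\|_2^2+\cE(t)^2\le Ce^{C_1\lambda t}\bigl(d^2+e^{-2c\lambda}\bigr)\qquad\mbox{for all }\lambda\ge1 .
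\end{equation}

If $\theta=0$, identity \eqref{identity} holds without its left-hand side and without $P_2$. Then \eqref{coer} gives
\begin{equation}\label{Dst}
\cD\le C(\cH+d).
\end{equation}
By \eqref{E} and \eqref{H}, the function $Y=(\lambda+1/t)\cE^2$ satisfies $Y'\le C\lambda Y+C(d^2+e^{-2c\lambda})$ when $\omega$ is small. So \eqref{final} holds in this case too.

We decrease $c_0$ so that $C_1T\le c$. If $d>0$, we take $\lambda=1+c^{-1}\log(1/d)$, and the right-hand side of \eqref{final} is at most $Cd^{\,2-C_1t/c}$. If $d=0$, we let $\lambda\to\infty$, and it tends to zero. Since $\|\tau_2\circ\Phi-\tau_1\|_2\le C(\cE+d)$, Theorem \ref{th:stab} follows. \qed

\section{Proof of Theorem \ref{th:uniq} -- uniqueness}

Let $[0,t_*]$ be the largest interval on which the two solutions agree. It is closed by weak continuity. Suppose that $t_*<T$, and take $t_*$ as the new origin of time, so that $d=0$.

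We first check that Theorem \ref{th:stab} applies on a short interval. This is clear in the first two cases. In the third, $u_1$ satisfies the energy equality, so $u_2$ satisfies \eqref{energy} from the new origin. Duhamel's formula for $u_1$ and the bound on $\mathcal N$ in Step 1 of Proposition \ref{p:reg} show that $e^{-t\cA}u_1(0)\in L_8(L_4)$ near $t=0$. The same bound and the contraction principle give, for a short time, a solution $\tilde u\in L_8(L_4)$ of \eqref{NS} with this initial value and the \emph{given} force $\dv\tau_2$. It has finite energy, since $\tilde u\otimes\tilde u$ and $\tau_2$ are square integrable. By Serrin's theorem \cite[Chapter V]{So}, a finite energy solution in $L_8(L_4)$ coincides with every finite energy solution that has the same data and force and satisfies \eqref{energy}. Thus $u_2=\tilde u\in L_8(L_4)$ for a short time.

By \eqref{final}, $\cE=0$ and $\theta v=0$ near $t=0$. If $\theta=0$, then \eqref{Dst} and \eqref{Dv} give $Dv=0$. As $v$ has zero trace or zero mean, we get $v=0$ in all cases. But $v$ is the time derivative of $X_2-X_1$. Hence $X_1=X_2$ and $u_1=u_2$, and the states coincide by Lemma \ref{l:models}. This contradicts the choice of $t_*$. \qed

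\section{Proof of Theorem \ref{th:exist} -- global existence}

By Theorem \ref{th:uniq}, it suffices to construct a solution on $[0,T)$ for arbitrary $T$. As in \cite{LM07}, the point is to rule out oscillations in the approximate solutions. We do this along trajectories, using \eqref{split}.

\subsection{Approximate solutions}

Let $V_k$ be spanned by the first $k$ eigenfunctions of $\cA$, omitting the constants if $\theta=0$. Given a velocity in $C([0,T];V_k)$, we solve \eqref{Smol} along its flow by Lemma \ref{l:sphere}. We then solve the Galerkin projection of \eqref{NS} on $V_k$ with the resulting stress. This stress is bounded independently of the given velocity and of $k$, and its moments against smooth functions are Lipschitz in time. So the map just described sends a large ball into an equicontinuous subset of that ball. It is continuous by \eqref{fibre}. Schauder's theorem gives a fixed point $u_k$, with distribution $f_k$, stress $\tau_k$ and flow $X_k$. We have
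\begin{equation}\label{tauk}
|\tau_k|\le C,\qquad|\partial_t\tau_k+u_k\cdot\nabla\tau_k|\le C(1+|Du_k|).
\end{equation}

The $u_k$ are bounded in the energy space. Their coefficients along each eigenfunction are equicontinuous in time, by the Galerkin equation if $\theta=1$ and by \eqref{tauk} if $\theta=0$. Along a subsequence, therefore, $u_k\to u$ weakly in $L_2(0,T;V)$, strongly in $L_2(0,T;L_2)$, and in $L_2$ at almost every time. We may also assume that $\tau_k\to\tau$ weakly-$*$. The pair $(u,\tau)$ solves \eqref{NS}.

Since $n=2$ or $\theta=0$, both $u_k$ and $u$ satisfy the energy equality. Let $\tau'$ be any bounded tensor field. Subtracting the two equalities gives
$$
\int_{t'}^t\|Du_k-Du\|_2^2=-\int_{t'}^t\!\!\int(\tau_k-\tau'):(Du_k-Du)+o(1)
$$
for almost all $t'<t$, including $t'=0$. Hence
\begin{equation}\label{defect}
\limsup_k\int_{t'}^t\|Du_k-Du\|_2^2\le\limsup_k\int_{t'}^t\|\tau_k-\tau'\|_2^2 .
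\end{equation}
The integrand on the right is bounded, so \eqref{defect} extends to all $0\le t'<t<T$.

Taking $\tau'=0$, we see that any weak limit $g$ of $|Du_k-Du|$ lies in $L_\infty(0,T;L_2)$. Passing to the limit in \eqref{tauk} gives $|\tau_t+u\cdot\nabla\tau|\le C(1+|Du|+g)$. So $(u,\tau)$ is admissible starting from any time, and Proposition \ref{p:reg} applies to it.

\subsection{Identification of the stress}

Let $X$ be the flow of $u$, and put $L=Du\circ X$ and $L^{(k)}=Du_k\circ X_k$. Let $f\circ X$ be the solution given by Lemma \ref{l:sphere} for the matrix $L(\cdot,y)$ and the datum $f_0(y)$. By \eqref{char}, $f$ solves \eqref{Smol}. It remains to show that $\tau=\tau[f]$.

Let $\cE_k(t)$ be the $L_2(\Omega)$ norm of the bounded function $|f_k\circ X_k-f\circ X|_*$. Since $X_k\to X$ in measure and these maps preserve the measure, $\phi\circ X_k\to\phi\circ X$ in $L_2(\Omega\times(0,T))$ for each fixed $\phi$ in that space. We apply this to $Du$ and to $\tau'=\tau[f]$. With \eqref{defect}, we get
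\begin{equation}\label{defect2}
\limsup_k\int_{t'}^t\bigl(\|L^{(k)}-L\|_2^2+\|\tau_k-\tau[f]\|_2^2\bigr)\le C\limsup_k\int_{t'}^t\cE_k^2 .
\end{equation}
The bound on $|f_t|_*$ in Lemma \ref{l:sphere} also gives
\begin{equation}\label{equi}
|\cE_k(t)-\cE_k(t')|^2\le C(t-t')\int_{t'}^t\bigl(1+\|L\|_2^2+\|L^{(k)}-L\|_2^2\bigr).
\end{equation}

Thus the $\cE_k$ are equicontinuous, and $\cE_k(0)=0$. Let $[0,t_*]$ be the largest interval on which $\cE_k\to0$. Suppose that $t_*<T$, and shift the time variable so that $t_*=0$. Set $e(t)=\limsup_k\cE_k(t)^2/t$. By \eqref{defect2} and \eqref{equi}, $e$ is bounded and $e(t)\to0$ as $t\to0$.

For small $t$, \eqref{fibre} and \eqref{split} yield
$$
\frac d{dt}\cE_k^2\le\Bigl(\frac1{2t}+C\lambda\Bigr)\cE_k^2+C\cE_k\bigl(e^{-c\lambda}+\|L^{(k)}-L\|_2\bigr),
$$
and therefore
$$
\frac d{dt}\frac{\cE_k^2}t\le C\lambda\frac{\cE_k^2}t+Ce^{-2c\lambda}+C\|L^{(k)}-L\|_2^2 .
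$$
We integrate over $(t',t)$, let $k\to\infty$ using \eqref{defect2} and Fatou's lemma, and then let $t'\to0$. The result is
$$
e(t)\le C\lambda\int_0^te+Ce^{-2c\lambda},\qquad\mbox{whence}\qquad e(t)\le C\exp\bigl((Ct-2c)\lambda\bigr).
$$
Letting $\lambda\to\infty$, we get $e(t)=0$ for small $t$. This contradicts the choice of $t_*$. So $\cE_k\to0$ on $[0,T)$, and \eqref{defect2} gives $\tau=\tau[f]$. \qed

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{l:stat}]
On $\R^n$ and $\T^n$, the map $\tau\mapsto(b,Db,\pi)$ is a Mikhlin multiplier. Its norm on $L_p$ is therefore $O(p)$ for $p\ge2$.

Let $\Omega$ be bounded. The map $\mathcal T\tau=(Db,\pi)$ is bounded on $L_2$. Suppose that $\tau$ vanishes in $\Omega\cap B(x,\rho)$, with $x\in\overline\Omega$. By interior and boundary regularity for the Stokes system \cite[Chapter IV]{Ga}, the Lipschitz seminorm of $\mathcal T\tau$ on $\Omega\cap B(x,\rho/2)$ is at most $C\rho^{-1-n/2}\|\mathcal T\tau\|_2$.

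Now fix a ball $B$ centered in $\overline\Omega$. Write $\tau=\sum_{j\ge0}\tau^{(j)}$, where $\tau^{(0)}$ is the restriction of $\tau$ to $2B$, and $\tau^{(j)}$ its restriction to $2^{j+1}B\setminus2^jB$. The mean of $|\mathcal T\tau^{(0)}|$ over $\Omega\cap B$ is at most $C\|\tau\|_\infty$. For $j\ge1$, the oscillation of $\mathcal T\tau^{(j)}$ on that set is at most $C2^{-j}\|\tau\|_\infty$. Hence $\mathcal T$ maps $L_\infty$ into $BMO(\Omega)$. The John--Nirenberg inequality gives $\|\mathcal T\tau\|_p\le Cp\|\tau\|_\infty$, and $b$ is bounded by Sobolev embedding.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:sphere}]
Negative Sobolev norms in $m$ were already used in \cite{C05,OT}. We take $|f|_*=\|J^{-2}f\|_{L_2}$, with $J=1-\Delta_m$. Measures on $\Sp^1$ or $\Sp^2$ belong to $W^{-2}_2$, so the equation gives $|f_t|_*\le C(1+|L|)$. Testing it with $1$ shows that the mass is constant.

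Let $a_i=a[L_i,f_i]$ and $\delta\!f=f_1-f_2$. Then
$$
\delta\!f_t+\dv_m(a_1\delta\!f)-\kappa\Delta_m\delta\!f=-\dv_m\bigl((a_1-a_2)f_2\bigr),
$$
and the right-hand side has norm at most $C(|L_1-L_2|+|\delta\!f|_*)$ in $W^{-4}_2$. We test with $\phi=J^{-4}\delta\!f\in W^6_2$. The diffusion term has a good sign. The transport term equals
$$
-\int J^2\phi\;J^2(a_1\cdot\nabla_m\phi)=\frac12\int(\dv_ma_1)\,|J^2\phi|^2-\int J^2\phi\;[J^2,a_1\cdot\nabla_m]\phi .
$$
The commutator has order four. So this term is bounded by $C\|a_1\|_{C^4}|\delta\!f|_*^2\le C(1+|L_1|)|\delta\!f|_*^2$. This proves \eqref{fibre}, and with it uniqueness and continuous dependence on $(f_0,L)$.

For smooth $f_0$ and $L$, a solution is obtained by freezing $f$ in $a[L,f]$ and iterating. Each linear equation preserves positivity and mass, and the estimate above shows that the iterates converge in $C([0,T];W^{-4}_2)$. General data are reached by approximation, using \eqref{fibre}.
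\end{proof}

\end{document}
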